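\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Homotopy type of splitting complexes]{Homotopy type of splitting complexes of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

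\begin{abstract}
We show that the complex of splittings of a finitely generated group is contractible as soon as one of these splittings is universally elliptic, under mild assumptions on the edge groups. For a free group, this extends Hatcher's theorem on the sphere complex to edge groups of any rank. For a torsion-free finitely presented group that contains $F_2$, it implies that the complex of cyclic splittings is empty, contractible, or the curve complex of a closed surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Much of what is known about the cohomology of mapping class groups and of $\Out(F_n)$ rests on two theorems. Harer \cite{Har} proved that the curve complex of a closed orientable surface has the homotopy type of a non-trivial wedge of spheres. Hatcher \cite{Hat} proved that the sphere complex of a doubled handlebody is contractible. Both complexes have a purely algebraic description: their vertices are splittings of a group, and their simplices are sets of compatible splittings. In the first case, a surface group is split over cyclic subgroups. In the second case, a free group is split over the trivial subgroup.

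The same definition makes sense for every group and every class of edge groups. For free products and trivial edge groups, it gives the simplicial completion of Outer space. Its boundary is homotopy equivalent to the poset of free factor systems \cite{BG,Br}, and Br\"uck--Piterman \cite{BP} used a connectivity bound for this poset to prove the conjecture of Day--Putman on partial bases. The aim of this article is to describe the homotopy type of splitting complexes beyond trivial edge groups and beyond free products. The answer is that Hatcher's theorem is the rule and Harer's theorem is the exception.

\subsection{Complexes of splittings}
Let $A$ be a finitely generated group. By a \emph{splitting} of $A$ we mean an action of $A$ on a simplicial tree that has one orbit of edges, no inversions and no global fixed point. Splittings are considered up to equivariant isomorphism. Finitely many splittings are \emph{compatible} if all of them can be obtained from a single $A$-tree by collapsing orbits of edges. A splitting is \emph{irreducible} if $A$ has no finite orbit on the ends of the tree. A subgroup is \emph{elliptic} in a tree if it fixes a point.

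Let $\mcE$ be a conjugation-invariant set of finitely generated subgroups of $A$, and let $\mcH$ be any set of subgroups. The \emph{splitting complex} $\mcS(A,\mcE,\mcH)$ has as vertices the splittings whose edge stabilisers lie in $\mcE$ and in which all members of $\mcH$ are elliptic. Its simplices are the finite compatible sets of vertices. We omit $\mcH$ from the notation if it is empty. Adapting the terminology of JSJ theory \cite{GLjsj}, we call a vertex \emph{universally elliptic} if its edge stabilisers are elliptic in every vertex of the complex.

\begin{theorem}\label{thm_main}
Suppose that all vertices of $\mcS(A,\mcE,\mcH)$ are irreducible, and that there is a universally elliptic vertex $S$ with the following property:
\begin{itemize}
\item[$(*)$] If $E\in\mcE$ and $f$ is an edge of $S$, then the stabiliser in $E$ of each component of $S\setminus Ef$ lies in $\mcE$.
\end{itemize}
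Then $\mcS(A,\mcE,\mcH)$ is contractible.
\end{theorem}

Here $S\setminus Ef$ is obtained from $S$ by deleting the open edges in the $E$-orbit of $f$. Condition $(*)$ is automatic if $\mcE$ is closed under subgroups. Note that $S$ need not be a cone point of the complex. For instance, every free splitting is universally elliptic.

\subsection{Cyclic and slender splittings}
A group is \emph{slender} if all of its subgroups are finitely generated. We count the trivial group as cyclic. For these two classes of edge groups, Theorem~\ref{thm_main} shows that a non-empty splitting complex can only fail to be contractible because of a closed surface or orbifold.

\begin{theorem}\label{thm_trichotomy}
Let $A$ be a finitely presented group that contains a non-abelian free subgroup.
\begin{enumerate}
\item Suppose that $A$ is torsion-free, and let $\mcE$ be the set of cyclic subgroups. If $A$ is the fundamental group of a closed hyperbolic surface, then $\mcS(A,\mcE)$ is the curve complex of this surface. In all other cases, $\mcS(A,\mcE)$ is empty or contractible.
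\item Let $\mcE$ be the set of slender subgroups. Then $\mcS(A,\mcE)$ is empty or contractible, unless $A$ has a slender normal subgroup whose quotient is a cocompact discrete group of isometries of the hyperbolic plane.
\end{enumerate}
\end{theorem}

Curve complexes of closed hyperbolic surfaces are not contractible \cite{Har,Iv}. So among the groups in the first item, the surface groups are characterised by the homotopy type of their splitting complex.

\subsection{Freely decomposable groups}
If $A$ has infinitely many ends, the edge groups need not be slender.

\begin{theorem}\label{thm_free}
Let $A$ be a finitely generated group with infinitely many ends.
\begin{enumerate}
\item The complex of all splittings of $A$ over finitely generated subgroups is contractible.
\item Suppose that $A$ has a free splitting in which all members of $\mcH$ are elliptic. If $\mcE$ contains the trivial group and is closed under taking free factors, then $\mcS(A,\mcE,\mcH)$ is contractible.
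\end{enumerate}
In particular, for all $n\geq 2$ and $k\geq 0$, the complex of splittings of $F_n$ over subgroups of rank at most $k$ is contractible.
\end{theorem}

The case $k=0$ is Hatcher's theorem. Finite generation of the edge groups cannot be dropped, see Remark~\ref{rem_fg}.

Now let $\mcA=\{[A_1],\ldots,[A_r]\}$ be a proper free factor system of $A$ of corank $n$, so $A=A_1\ast\cdots\ast A_r\ast F_n$. Write $\FF(A,\mcA)$ for the poset of proper free factor systems strictly above $\mcA$. An element of $A$ is \emph{peripheral} if it is trivial or conjugate into some $A_i$. The \emph{boundary} $\partial\mcS(A,\mcE,\mcA)$ consists of those simplices for which some non-peripheral element is elliptic in all vertices.

\begin{theorem}\label{thm_boundary}
Let $A$ and $\mcE$ be as in Theorem~\ref{thm_free}(2), and suppose that no member of $\mcE$ contains a non-trivial peripheral element. Then $\partial\mcS(A,\mcE,\mcA)$ has the integral homology of $\FF(A,\mcA)$. The two are homotopy equivalent if $\FF(A,\mcA)$ is simply connected. In particular, $\partial\mcS(A,\mcE,\mcA)$ is $\max\{n+r-4,\,n-2\}$-connected.
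\end{theorem}

We do not determine the homotopy type of $\FF(A,\mcA)$ itself, which is the question raised in \cite{BG,BP} and discussed in \cite{Br26}. Theorem~\ref{thm_boundary} shows that it is the same question for all of these classes of edge groups.

\subsubsection*{Relation between the theorems}
We prove Theorem~\ref{thm_main} by cutting a splitting into pieces indexed by the vertices of $S$ and regluing these pieces along smaller and smaller subtrees. Theorem~\ref{thm_trichotomy} combines it with the description of flexible vertices of JSJ decompositions. Theorem~\ref{thm_free} is a special case of Theorem~\ref{thm_main}, and Theorem~\ref{thm_boundary} follows from it together with \cite[Theorem 1.2]{BP}.

\subsection{Related work}
Guirardel--Levitt \cite{GLdef} showed that deformation spaces of trees are contractible, building on work of Skora. In a deformation space all trees have the same elliptic subgroups, whereas here these subgroups vary. If some splitting is compatible with all others, as happens for one-ended hyperbolic groups with non-trivial cyclic JSJ decomposition \cite{GLjsj}, then the splitting complex is simply a cone. Graphs of cyclic splittings of free groups and free products were shown to be hyperbolic by Mann \cite{Ma} and Horbez \cite{Ho}.

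Our proof combines two known ideas. The first is Hatcher's surgery flow \cite{Hat}, which we use in the abstract form given by Hatcher--Vogtmann \cite{HV}. The second is to simplify a splitting by unfolding it, which goes back to Shenitzer and Swarup \cite{Sw} and was developed by Diao--Feighn \cite{DF} and Touikan \cite{To}. The diagram in Lemma~\ref{lem_core} is a pointed variant of the cores of Guirardel \cite{Gu} and Fujiwara--Papasoglu \cite{FP}, and our elementary move corresponds to removing a square with a free face from such a core, as in \cite{To}. What we add is a way of making these moves coherently over all simplices of the splitting complex.

\section{Diagrams of trees}
\label{sec_diagrams}

Throughout this section, $A$ is finitely generated and $S$ is a splitting of $A$. We fix an edge $e$ of $S$ and assume that its stabiliser $C$ is finitely generated. Vertices of $S$ are denoted by $s$, edges of $S$ by $f$, and edges of other trees by Greek letters.

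\subsection{Trees and collapses}
An \emph{$A$-tree} is a simplicial tree on which $A$ acts without inversions and with finitely many orbits of edges. For an edge $\varepsilon$ of an $A$-tree $T$, we write $A_\varepsilon$ for its stabiliser and $T[\varepsilon]$ for the tree obtained by collapsing all edges outside $A\varepsilon$. We call $\varepsilon$ \emph{essential} if $A$ has no fixed point in $T[\varepsilon]$, and we call $T$ essential if all its edges are. We will use the following elementary facts.

\begin{enumerate}
\item[(T1)] The distance between two vertices of $T$ is the sum of their distances in the trees $T[\varepsilon]$, one for each orbit of edges. Hence a subgroup that is elliptic in every $T[\varepsilon]$ has bounded orbits in $T$, so it is elliptic in $T$.
\item[(T2)] An essential edge has points of every vertex orbit on both of its sides. Otherwise, the convex hull of this orbit would collapse to a fixed point in $T[\varepsilon]$.
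\item[(T3)] A finitely generated group acts with finitely many orbits of edges on the convex hull of a finite union of vertex orbits.
\item[(T4)] A map of trees that sends edges to edges and is a bijection on edge sets is locally injective, so it is an isomorphism.
\end{enumerate}

A \emph{pointed tree} $(T,x)$ is an $A$-tree $T$ with a vertex $x$ that is fixed by $C$. For an edge $f=ae$ of $S$, the vertex $x_f=ax$ is then well defined. Collapses of $T$ are pointed by the image of $x$, which we again call $x$.

\subsection{Gluing}
\begin{definition}
A \emph{diagram} $D$ in a pointed tree $(T,x)$ assigns subtrees $D_s$ and $D_f$ of $T$ to the vertices $s$ and the edges $f$ of $S$, in an $A$-equivariant way, such that $x_f\in D_f\subseteq D_s$ whenever $s$ is an endpoint of $f$.

Its \emph{realisation} $|D|$ is obtained from the disjoint union of the $D_s$ by identifying, for every edge $f$, the two copies of $D_f$. For an edge $\varepsilon$ of $T$, we let $K_\varepsilon(D)$ be the subgraph of $S$ formed by all $s$ with $\varepsilon\subseteq D_s$ and all $f$ with $\varepsilon\subseteq D_f$.
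\end{definition}

The inclusions $D_s\subseteq T$ induce an equivariant map $|D|\to T$ that sends edges to edges. We point $|D|$ by $x\in D_e$.

\begin{lemma}\label{lem_gluing}
Let $D$ be a diagram in $(T,x)$.
\begin{enumerate}
\item The realisation $|D|$ is a tree in which every $D_s$ embeds.
\item The edges of $|D|$ above $\varepsilon$ are in $A_\varepsilon$-equivariant bijection with the components of $K_\varepsilon(D)$.
\item If $p\colon T\to\overline T$ is a collapse, then $p(D)$ is a diagram in $\overline T$, and $|p(D)|$ is obtained from $|D|$ by collapsing the edges above those collapsed by $p$.
\item A subgroup that is elliptic in $S$ and in $T$ is elliptic in $|D|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Gluing two trees along a non-empty common subtree produces a tree that contains both. Since $S$ is a directed union of finite trees, (1) follows by induction. Item (2) holds by construction. By (2), the natural map $|D|\to|p(D)|$ is a bijection on the edges that it does not collapse, so (3) follows from (T4). Finally, a subgroup that fixes the vertex $s$ preserves $D_s$. If it is also elliptic in $T$, then it fixes a point of $D_s$, and (4) follows from (1).
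\end{proof}

\subsection{The canonical diagram}
Let $\varepsilon$ be an essential edge of a pointed tree $(T,x)$. Colour the edges $f$ of $S$ with two colours, according to the side of $\varepsilon$ that contains $x_f$. By (T2), both colours occur. Let $B_\varepsilon$ be the non-empty set of vertices of $S$ that are incident to edges of both colours. The \emph{slice} $K_\varepsilon$ is the convex hull of $B_\varepsilon$ in $S$. It does not change if we collapse other orbits of edges of $T$.

\begin{lemma}\label{lem_core}
Let $(T,x)$ be an essential pointed tree. There is a unique diagram $D$ in $(T,x)$ with $K_\varepsilon(D)=K_\varepsilon$ for all edges $\varepsilon$. The map $|D|\to T$ is an isomorphism.
\end{lemma}
\begin{proof}
A subtree with a prescribed vertex is determined by its set of edges, which gives uniqueness.

For an edge $f$ of $S$, let $S^+$ and $S^-$ be the components of its complement. Let $Y^\pm\subseteq T$ be the convex hull of $x_f$ and of all $x_{f'}$ with $f'\subseteq S^\pm$. Put $D_f=Y^+\cap Y^-$. An edge $\varepsilon$ lies in $Y^\pm$ if and only if both colours occur in the connected graph $S^\pm\cup f$, that is, if and only if $S^\pm$ meets $B_\varepsilon$. Hence $\varepsilon\subseteq D_f$ if and only if $f\subseteq K_\varepsilon$.

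Let $D_s$ be the convex hull of the $D_f$ with $f$ incident to $s$. An edge $\varepsilon$ lies in $D_s$ if and only if it lies in one of these $D_f$ or separates two of the corresponding points $x_f$. Equivalently, $s$ is an endpoint of an edge of $K_\varepsilon$ or belongs to $B_\varepsilon$. This says that $s\in K_\varepsilon$.

Every slice is non-empty and connected. So the last statement follows from Lemma~\ref{lem_gluing} and (T4).
\end{proof}

We call $D$ the \emph{canonical diagram} of $(T,x)$. By uniqueness, a collapse between essential pointed trees maps canonical diagram to canonical diagram.

A \emph{pointed splitting} is a pointed tree $u=(T,x)$ such that $T$ is a splitting. Its \emph{complexity} $c(u)$ is the number of $A_\varepsilon$-orbits of edges of $K_\varepsilon$, for any edge $\varepsilon$ of $T$. Equivalently, it is the number of $A$-orbits of pairs $(f,\varepsilon)$ with $f\subseteq K_\varepsilon$, or the number of $C$-orbits of edges of $D_e$.

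\begin{lemma}\label{lem_finite}
A pointed splitting with finitely generated edge stabilisers has finite complexity.
\end{lemma}
\begin{proof}
As $A$ and $C$ are finitely generated, so is every vertex stabiliser $A_s$ of $S$. We have $s\in B_\varepsilon$ if and only if $\varepsilon$ lies in the convex hull of the points $x_f$ with $f$ incident to $s$. These points form at most two $A_s$-orbits. By (T3), there are thus only finitely many $A$-orbits of pairs $(s,\varepsilon)$ with $s\in B_\varepsilon$. So $B_\varepsilon$ is a finite union of $A_\varepsilon$-orbits, and we can apply (T3) to the action of $A_\varepsilon$ on $S$.
\end{proof}

\begin{lemma}\label{lem_smaller}
Let $D'$ be any diagram in a pointed tree $(T,x)$. Let $\eta$ be an essential edge of $|D'|$ that corresponds to a component $K$ of $K_\varepsilon(D')$. Then the slice $K_\eta$ is contained in $K$.
\end{lemma}
\begin{proof}
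If $s\in B_\eta$, then $\eta$ separates two points $x_f$ and $x_{f'}$ of $|D'|$ with $f$ and $f'$ incident to $s$. Both lie in the subtree $D'_s$ of $|D'|$. Hence so does $\eta$, which means that $s\in K$. As $K$ is connected, it contains the convex hull of $B_\eta$.
\end{proof}

\subsection{Ordering edges}
Let $\varepsilon$ be an essential edge of a pointed tree $(T,x)$. We say that a point or edge lies \emph{beyond} $\varepsilon$ if $\varepsilon$ separates it from $x$, and we put
\[
X_\varepsilon=\{a\in A : ax \text{ lies beyond }\varepsilon\}.
\]
This set is non-empty by (T2), and it does not change if we collapse other orbits of edges. For $g\in C$, we have $X_{g\varepsilon}=gX_\varepsilon$. Let $\mcX$ be the collection of all subsets of $A$ that arise in this way from some pointed tree, and write $[X]$ for the $C$-orbit of $X\in\mcX$.

\begin{lemma}\label{lem_order}
There is a total order on the set of $C$-orbits in $\mcX$ such that $X\subsetneq X'$ implies $[X]<[X']$.
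\end{lemma}
\begin{proof}
For $g\in C$, the edges $\varepsilon$ and $g\varepsilon$ have the same distance from $x$. So $X_\varepsilon$ and $gX_\varepsilon$ are either equal or disjoint. It follows that inclusion induces a partial order on $C$-orbits, and that proper inclusions give strict inequalities. Extend this to a total order.
\end{proof}

\section{Proof of the main theorems}

\subsection{Pointed splittings}
Let $\mcS=\mcS(A,\mcE,\mcH)$ and $S$ be as in Theorem~\ref{thm_main}, and keep the notation of Section~\ref{sec_diagrams}. Let $\mcS_*$ be the following simplicial complex. Its vertices are the isomorphism classes of pointed splittings $(T,x)$ such that $T$ is a vertex of $\mcS$. A finite set $\sigma$ of vertices is a simplex if its members are collapses of a single pointed tree. After collapsing further orbits, this tree has exactly one orbit of edges for each vertex of $\sigma$. It is then essential, and we say that it \emph{represents} $\sigma$. Forgetting base points defines a simplicial map $\pi\colon\mcS_*\to\mcS$.

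\begin{lemma}\label{lem_section}
The map $\pi$ has a simplicial section over every finite subcomplex $L$ of $\mcS$.
\end{lemma}
\begin{proof}
Let $T_1,\ldots,T_m$ be the vertices of $L$. Since $A$ is finitely generated and has no fixed point, each $T_i$ admits a hyperbolic element. If a group acts on finitely many trees and has a hyperbolic element in each of them, then a single element is hyperbolic in all of them \cite{CU}. Let $g_1$ be such an element.

By irreducibility, the stabiliser of an end of $T_i$ has infinite index in $A$. A group is not a finite union of cosets of subgroups of infinite index \cite{Ne}. Hence there are conjugates $g_2$ and $g_3$ of $g_1$ such that in every $T_i$, the attracting ends of $g_1,g_2,g_3$ are pairwise distinct.

Let $T$ be an $A$-tree such that each $T[\varepsilon]$ is one of the $T_i$. The $g_j$ are hyperbolic in $T$ and have distinct attracting ends. Let $m(T)$ be the centre of the tripod spanned by these ends. The group $C$ is elliptic in $T$ by (T1), because $S$ is universally elliptic. Let $x(T)$ be the vertex of $\Fix_T(C)$ that is closest to $m(T)$.

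We claim that a collapse $p\colon T\to T_i$ sends $x(T)$ to $x(T_i)$. It maps geodesics to geodesics, so it sends $m(T)$ to $m(T_i)$. The preimage of a $C$-fixed point is convex and $C$-invariant, so it contains a $C$-fixed point. Thus $p(\Fix_T(C))=\Fix_{T_i}(C)$. No edge of the geodesic from $m(T)$ to $x(T)$ is fixed by $C$, and so the same holds for its image. This proves the claim, which shows that $T_i\mapsto(T_i,x(T_i))$ sends simplices to simplices.
\end{proof}

By Lemma~\ref{lem_finite}, all vertices of $\mcS_*$ have finite complexity. Let $\mcS_0$ be the full subcomplex of $\mcS_*$ on the vertices of complexity zero.

\begin{lemma}\label{lem_star}
The image $\pi(\mcS_0)$ is contained in the closed star of $S$.
\end{lemma}
\begin{proof}
Let $(T,x)$ represent a simplex of $\mcS_0$, and let $D$ be its canonical diagram. No slice contains an edge, so $D_f=\{x_f\}$ for all $f$. Take the disjoint union of the $D_s$ and, for every $f$, join the two copies of $x_f$ by a new edge. The result is an $A$-tree. Collapsing the $D_s$ gives $S$, and collapsing the new edges gives $|D|\cong T$.
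\end{proof}

The main step is the following.

\begin{proposition}\label{prop_flow}
The complex $\mcS_*$ deformation retracts onto $\mcS_0$.
\end{proposition}

We use the following case of \cite[Lemma 2.9]{HV}.

\begin{lemma}[Hatcher--Vogtmann]\label{lem_HV}
Let $Z$ be a simplicial complex, let $c$ be a function from its vertices to the non-negative integers, and let $Z_0$ be the full subcomplex on $c^{-1}(0)$. Suppose that we are given a vertex $\Delta u$ for each vertex $u\notin Z_0$, and a vertex $u_\sigma\in\sigma\setminus Z_0$ for each simplex $\sigma\not\subseteq Z_0$, such that:
\begin{enumerate}
\item $c(\Delta u)<c(u)$;
\item $\sigma\cup\{\Delta u_\sigma\}$ is a simplex;
\item $u_\tau=u_\sigma$ for every face $\tau$ of $\sigma$ that contains $u_\sigma$.
\end{enumerate}
Then $Z$ deformation retracts onto $Z_0$.
\end{lemma}

\subsection*{Proof of Proposition~\ref{prop_flow}}
Fix an order as in Lemma~\ref{lem_order}.

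\subsubsection*{Choosing an edge}
Let $u=(T,x)$ be a vertex of positive complexity, with canonical diagram $D$. As $\varepsilon$ runs through the edges of $D_e$, only finitely many orbits $[X_\varepsilon]$ occur. Let $\mu(u)$ be the smallest one, and pick a set $X$ in it. The edges $\varepsilon$ with $X_\varepsilon=X$ lie on the geodesic from $x$ to $ax$, for any $a\in X$. Among those that belong to $D_e$, let $\varepsilon_u$ be the one farthest from $x$.

For a simplex $\sigma\not\subseteq\mcS_0$, let $u_\sigma$ be the vertex of positive complexity for which $\mu$ is smallest. Ties are broken by a fixed total order on the vertices. Then condition (3) of Lemma~\ref{lem_HV} holds.

For the remainder of the proof, let $(T,x)$ represent such a simplex $\sigma$, and let $D$ be its canonical diagram. Write $u=u_\sigma$, and let $\varepsilon\subseteq D_e$ be the edge of $T$ that corresponds to $\varepsilon_u$. Let $y$ be the endpoint of $\varepsilon$ that lies beyond $\varepsilon$.

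\begin{claim}\label{claim_leaf}
The vertex $y$ has valence one in $D_e$.
\end{claim}
\begin{proof}
Suppose that $\delta\neq\varepsilon$ is an edge of $D_e$ at $y$. Then $X_\delta\subseteq X_\varepsilon$. The vertex $w=(T[\delta],x)$ of $\sigma$ has positive complexity, so
\[
[X_\varepsilon]=\mu(u)\leq\mu(w)\leq[X_\delta].
\]
By Lemma~\ref{lem_order}, we get $X_\delta=X_\varepsilon$. The choice of $\varepsilon_u$ now implies that $\delta\notin A\varepsilon$, and hence that $w\neq u$.

On the other hand, $X_\delta=X_\varepsilon$ shows that $y\notin Ax$. By (T2), it also shows that $T$ has no third edge at $y$. As $\varepsilon$ and $\delta$ lie in different orbits, $T$ is obtained from a smaller pointed tree by subdividing the edges in one orbit, and $\varepsilon$ and $\delta$ are the two halves of such an edge. Hence $(T[\varepsilon],x)\cong(T[\delta],x)$. This says that $w=u$, a contradiction.
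\end{proof}

\subsubsection*{Unfolding}
Subdivide every edge in $A\varepsilon$ at its midpoint. Both halves of an edge have the same slice as the edge itself, so $D$ is also the canonical diagram of the subdivided tree. Let $\varepsilon''$ be the half of $\varepsilon$ that contains $y$, and let $\varepsilon'$ be the other half.

Let $D'_e$ be obtained from $D_e$ by deleting the open edges in $C\varepsilon''$ and the vertices in $Cy$. By Claim~\ref{claim_leaf}, this is a $C$-invariant subtree that contains $x$. Setting $D'_{ae}=aD'_e$ and $D'_s=D_s$, we obtain a diagram $D'$ in the subdivided tree. With $E=A_\varepsilon$, we have
\begin{equation}\label{eq_slice}
K_{\varepsilon''}(D')=K_\varepsilon\setminus Ee.
\end{equation}
Every component of this graph contains an endpoint of an edge in $Ee$. By Lemma~\ref{lem_gluing}(2), the tree $|D'|$ thus has at most two orbits of edges above $A\varepsilon''$. We consider two collapses of $|D'|$, using Lemma~\ref{lem_gluing}(3).

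First, collapse the edges above $A\varepsilon''$. The diagrams $D'$ and $D$ have the same image under the collapse of $A\varepsilon''$, and the resulting pointed tree is a copy of $(T,x)$ with $\varepsilon'$ in the role of $\varepsilon$. By Lemma~\ref{lem_core}, $|D'|$ therefore collapses onto $(T,x)$.

Second, collapse all edges except those above $A\varepsilon''$, and call the resulting pointed tree $U$. It is the realisation of the image of $D'$ in $T[\varepsilon'']$. Canonical diagrams are preserved by collapses, so this image is determined by $u$ and $\varepsilon_u$. Hence $U$ depends only on $u$, and not on $\sigma$ or $T$.

The tree $U$ maps equivariantly to the splitting $T[\varepsilon'']$, so it has no global fixed point. By (T1), it has an essential edge $\eta$, which we may take to lie above $\varepsilon''$. We choose such an edge once for each $u$ and put
\[
\Delta u=(U[\eta],x).
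\]

\begin{claim}\label{claim_delta}
The pointed splitting $\Delta u$ is a vertex of $\mcS_*$, and $c(\Delta u)<c(u)$.
\end{claim}
\begin{proof}
By \eqref{eq_slice}, the edge $\eta$ corresponds to a component $K$ of $K_\varepsilon\setminus Ee$, and $A_\eta$ is the stabiliser of $K$ in $E$. As $K_\varepsilon$ is an $E$-invariant subtree, this is also the stabiliser in $E$ of the component of $S\setminus Ee$ that contains $K$. So $A_\eta\in\mcE$ by $(*)$. The members of $\mcH$ are elliptic in $S$, and they are elliptic in $T$ by (T1). By Lemma~\ref{lem_gluing}(4), they are elliptic in $|D'|$ and hence in $U[\eta]$. This proves the first statement.

By Lemma~\ref{lem_smaller}, we have $K_\eta\subseteq K$. Two edges of the component $K$ lie in the same $A_\eta$-orbit if and only if they lie in the same $E$-orbit. So $c(\Delta u)$ is at most the number of $E$-orbits of edges of $K_\varepsilon\setminus Ee$. As $e\subseteq K_\varepsilon$, this number is $c(u)-1$.
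\end{proof}

Claim~\ref{claim_delta} gives condition (1) of Lemma~\ref{lem_HV}. The pointed tree $|D'|$ collapses onto both $(T,x)$ and $\Delta u$, which gives condition (2). This proves Proposition~\ref{prop_flow}.\qed

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $L$ be a finite subcomplex of $\mcS$. By Lemma~\ref{lem_section}, its inclusion factors through $\pi$. By Proposition~\ref{prop_flow} and Lemma~\ref{lem_star}, $\pi$ is homotopic to a map into the closed star of $S$, which is a cone. So every finite subcomplex is null-homotopic in the non-empty complex $\mcS$, and $\mcS$ is contractible by Whitehead's theorem.
\end{proof}

\subsection{Applications}
We first check irreducibility in the two situations that we need.

\begin{lemma}\label{lem_irreducible}
Let $T$ be a splitting of $A$ with finitely generated edge stabilisers. Then $T$ is irreducible in each of the following cases:
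\begin{enumerate}
\item $A$ contains a non-abelian free subgroup and the edge stabilisers do not;
\item $A$ has infinitely many ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a subgroup $A'$ of finite index fixes an end of $T$. Translation towards this end defines a non-trivial homomorphism $A'\to\mbZ$. Let $t\in A'$ translate towards the end and generate the image, and let $E$ be the stabiliser in $A'$ of an edge on the axis of $t$. Then $E$ is finitely generated, $E\subseteq tEt^{-1}$, and the kernel is the ascending union of the groups $t^kEt^{-k}$.

In the first case, the kernel contains a free subgroup of rank two. This subgroup lies in some $t^kEt^{-k}$, which is a contradiction.

In the second case, it suffices to show that $A'$ has at most two ends. This is clear if $E$ is finite, so let $E$ be infinite. Consider the Cayley graph of $A'$ with respect to $t$ and a finite generating set of $E$. Colour its vertices with two colours such that only finitely many edges have endpoints of different colours. Then all but finitely many cosets $gE$ are monochromatic.

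Right multiplication by $t$ embeds $gE$ into $gtE$ and changes the colour of only finitely many elements. So a colour that occurs infinitely often in $gE$ does so in $gt^kE$ for all $k\geq0$. It follows that exactly one colour occurs infinitely often in each coset, and that it is the same for $gE$ and $gtE$. As $E$ and $t$ generate $A'$, it is the same for all cosets. The other colour therefore occurs only finitely often in $A'$, so $A'$ has one end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_trichotomy}]
In both items, $\mcE$ is closed under subgroups, so $(*)$ holds. All vertices are irreducible by Lemma~\ref{lem_irreducible}. By Theorem~\ref{thm_main}, the complex is thus contractible if it has a universally elliptic vertex.

Suppose that it is non-empty and has no such vertex. In the language of \cite{GLjsj}, the one-point tree is then a JSJ tree of $A$ over $\mcE$, and its vertex group $A$ is flexible. The flexible vertex groups of finitely presented groups are known by work of Rips--Sela \cite{RS} and Fujiwara--Papasoglu \cite{FP}, see \cite[Theorems 6.2 and 6.5]{GLjsj}. Such a group is either slender or an extension
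\[
1\to N\to A\to\pi_1(\Sigma)\to1,
\]
where $\Sigma$ is a compact hyperbolic $2$-orbifold and $N$ is slender. If the edge groups are cyclic, then $N$ is trivial. Our group $A$ is not slender, so it is such an extension.

We claim that $\Sigma$ has no boundary, where mirrors do not count as boundary. Otherwise, $\pi_1(\Sigma)$ is virtually free, so $A$ splits over a subgroup $C\in\mcE$ that contains $N$ with finite index. A slender group acting on a tree is elliptic or preserves a unique line. Since $N$ is normal, the second alternative is impossible in an irreducible splitting. Hence $N$, and with it $C$, is elliptic in every vertex of the complex. This contradicts our assumption and proves (2).

If $A$ is torsion-free and $N$ is trivial, then $\Sigma$ is a closed surface. For a closed hyperbolic surface, minimal trees with cyclic edge stabilisers are dual to systems of disjoint two-sided simple closed curves that do not bound discs \cite[Section 5.1]{GLjsj}. Replacing the boundary of a M\"obius band by its core identifies $\mcS(A,\mcE)$ with the curve complex. This proves (1).
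\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_free}]
All vertices are irreducible by Lemma~\ref{lem_irreducible}. For (1), let $S$ be a splitting over a finite group, which exists by Stallings' theorem. For (2), let $S$ be the given free splitting. Finite groups are elliptic in every tree, so $S$ is universally elliptic.

The stabilisers in $(*)$ are the vertex groups of a one-edge graph of groups decomposition of $E$, whose edge group is $E\cap A_f$. In the first case, this edge group is finite, so the vertex groups are finitely generated. In the second case, it is trivial, so they are free factors of $E$. Hence Theorem~\ref{thm_main} applies.
\end{proof}

\begin{remark}\label{rem_fg}
For $n\geq2$, the complex of splittings of $F_n$ over arbitrary subgroups is disconnected. Indeed, an epimorphism $F_n\to\mbZ$ defines a splitting whose tree is a line. Its kernel is normal and is elliptic in every compatible splitting, so it acts trivially there. Hence this line is an isolated vertex.
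\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_boundary}]
Write $\mcS=\mcS(A,\mcE,\mcA)$, and let $\FS$ be its full subcomplex on the free splittings. Both complexes are contractible by Theorem~\ref{thm_free}. The intersection $\partial\FS=\FS\cap\partial\mcS$ is the simplicial boundary of relative Outer space. It is homotopy equivalent to $\FF(A,\mcA)$ by \cite{BG,Br}, see \cite[Lemma 3.1]{BP}.

Consider a simplex that has a vertex with non-trivial edge stabiliser $E$. Then $E$ fixes an edge of a common refinement, so it is elliptic in all vertices of the simplex. As $E$ contains a non-peripheral element, the simplex lies in $\partial\mcS$. Hence
\[
\mcS=\FS\cup_{\partial\FS}\partial\mcS.
\]
By the Mayer--Vietoris sequence, the inclusion $\partial\FS\to\partial\mcS$ is an isomorphism on homology. If $\partial\FS$ is simply connected, then van Kampen's theorem gives $\pi_1(\partial\mcS)\cong\pi_1(\mcS)=1$, so the inclusion is a homotopy equivalence. The last statement follows because $\FF(A,\mcA)$ is $\max\{n+r-4,\,n-2\}$-connected by \cite[Theorem 1.2]{BP}.
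\end{proof}

\end{document}
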